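\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PPP}{\overline{\mathcal{P}}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\SR}[1]{\mathcal{S}_{#1}(\RR)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Real strip preservers and sector preservers]{Symbol criteria for real strip preservers and sector preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en and Chasse classified the linear operators that preserve complex polynomials with zeros in a strip. They left open a symbol criterion for real polynomials, as well as the cases of a sector and a double sector. We settle these three cases, in bounded and in unbounded degree, by means of two new coincidence theorems of Grace--Walsh--Szeg\H{o} type. As an application we show that, for $\varphi$ in the Laguerre--P\'olya class, the operator $\varphi(D)$ narrows the strip containing the zeros of real polynomials by a uniform amount if and only if $-(\varphi'/\varphi)'$ has a positive lower bound on the real line.
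\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

De Bruijn \cite{D} observed that the operator $\cos(\lambda D)$, where $D$ denotes differentiation, moves the zeros of a real polynomial from the strip $|\Im z|\le\mu$ into the strip $(\Im z)^2\le\max\{\mu^2-\lambda^2,0\}$. This fails for complex polynomials, so the real theory of the strip is not a special case of the complex one. Both belong to the following problem, which goes back to P\'olya and Schur.

\begin{problem}\label{prob}
Given $K\subset\CC$, describe the linear operators that send each real \textup{(}or complex\textup{)} polynomial with all zeros in $K$ to a polynomial of the same kind or to zero.
\end{problem}

Borcea and Br\"and\'en \cite{BB1} solved Problem \ref{prob} for closed circular domains and their boundaries. Br\"and\'en and Chasse \cite[Theorems 1.1 and 1.2]{BC} solved it for complex polynomials when $K$ is the complement of two parallel half-planes, and listed the convex sector and the double sector as open. For real polynomials in a strip they found a reformulation in terms of a larger class of polynomials, and a condition on the symbol which is sufficient but not necessary \cite[Section 3]{BC}. A characterization by symbols is the first open problem of \cite[Section 6]{BC}. We give such a characterization (Theorems \ref{main} and \ref{bounded}), and we solve the complex problem for non-parallel half-planes and for double sectors (Theorem \ref{sector}).

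We fix some notation. Put $H_\delta=\{z:\Im z>\delta\}$ and $H=H_0$. Let $\Hb$ be the closure of $H$ and $H^*$ the open lower half-plane. For $\Omega\subseteq\CC^n$, let $\PP(\Omega)$ be the set of polynomials without zeros in $\Omega$, and $\PPP(\Omega)$ its closure under locally uniform convergence on $\CC^n$. Members of $\PP(H^n)$ are called \emph{stable}. Let $\SR\mu$ consist of the zero polynomial and all real polynomials whose zeros lie in $|\Im z|\le\mu$. The spaces $\RR_n[z]$ and $\CC_n[z]$ consist of polynomials of degree at most $n$. An operator $T$ is extended complex linearly and acts on the variable $z$ only. Its \emph{symbol} is the formal series $\overline G_T(z,w)=T[e^{-zw}]$.

\begin{theorem}\label{main}
Let $\mu>0$ and $\delta\ge0$, and let $T:\RR[z]\to\RR[z]$ be a non-zero linear operator. Then $T$ maps $\SR\mu$ into $\SR\delta$ if and only if either
\begin{enumerate}
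\item[(i)] the range of $T$ has dimension at most two and is contained in $\SR\delta$; or
\item[(ii)] for $U=H$ or for $U=H^*$,
\[
T\big[((z+v)^2+\mu^2)^k(z+u)^l\big]\in\PP(H_\delta\times U\times U)\cup\{0\}\quad\text{for all }k,l\ge0 .
\]
\end{enumerate}
Condition \textup{(ii)} is equivalent, with the same $U$, to
\begin{enumerate}
\item[(ii$'$)] $\overline G_T\in\PPP(H_\delta\times U)$, and for every $k\ge1$ the function $((v-\partial_w)^2+\mu^2)^k\,\overline G_T(z,w)$ has no zeros with $z\in H_\delta$ and $v,w\in U$.
\end{enumerate}
\end{theorem}

The real strip preservers are the case $\delta=\mu$. Finitely many values of $k$ do not suffice in (ii$'$); see Example \ref{cosine}. In bounded degree a single polynomial decides the question.

\begin{theorem}\label{bounded}
Let $\mu>0$, $\delta\ge0$, $n\ge1$ and $r=\lfloor n/2\rfloor$. A linear operator $T:\RR_n[z]\to\RR[z]$ maps $\SR\mu\cap\RR_n[z]$ into $\SR\delta$ if and only if either
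\begin{enumerate}
\item[(i)] the range of $T$ has dimension at most two and is contained in $\SR\delta$; or
\item[(ii)] for $U=H$ or for $U=H^*$,
\[
T\Big[(z+u)^{n-2r}\prod_{j=1}^r\big((z+v_j)^2+\mu^2\big)\Big]\ne0
\quad\text{for all }z\in H_\delta,\ u,v_1,\dots,v_r\in U.
\]
\end{enumerate}
\end{theorem}

By a \emph{sector} we mean a closed sector with arbitrary vertex and angle in $(0,\pi)$. Its interior is denoted $K^\circ$.

\begin{theorem}\label{sector}
Let $K_1,\dots,K_r$ be sectors, let $\Omega\subset\CC$ be open and non-empty, and let $T:\CC_n[z]\to\CC[z]$ be linear. Then $T$ maps every polynomial with all zeros in $K_1\cup\dots\cup K_r$ into $\PP(\Omega)\cup\{0\}$ if and only if either
\begin{enumerate}
\item[(i)] the range of $T$ has dimension at most one and lies in $\PP(\Omega)\cup\{0\}$; or
\item[(ii)] whenever $\sum_i(j_i+k_i)\le n$, the polynomial
\[
T\Big[\prod_{i=1}^r(z-u_i)^{j_i}(z-v_i)^{k_i}\Big]
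\]
is identically zero or has no zeros with $z\in\Omega$ and $u_i,v_i\in K_i^\circ$.
\end{enumerate}
The same holds for $T:\CC[z]\to\CC[z]$, with no bound on the exponents.
\end{theorem}

With $r=1$ and $\Omega=\CC\setminus K_1$ this is the problem of \cite[Theorem 1.1]{BC} for non-parallel half-planes. Only polynomials with at most two distinct zeros need to be tested. The double sector is the case $r=2$.

We now return to de Bruijn's setting. The Laguerre--P\'olya class $\LP$ consists of the functions
\[
\varphi(w)=cw^ne^{-\gamma w^2+bw}\prod_j(1-w/x_j)e^{w/x_j},
\]
with $c,b,x_j$ real, $c\ne0$, $\gamma\ge0$ and $\sum x_j^{-2}<\infty$. Define
\[
\rho(\varphi)=\inf_{x\in\RR}\Big(-\frac{\varphi'}{\varphi}\Big)'(x)
=2\gamma+\inf_{x\in\RR}\sum_{\varphi(\xi)=0}\frac1{(x-\xi)^2},
\]
where zeros are counted with multiplicity.

Cardon \cite{C1} asked which operators $\varphi(D)$ narrow every strip. He showed that $\gamma>0$ is sufficient, and that growth of at least order one and positive type is necessary. The corrected version of \cite{C1} reports that the classification conjectured there is false. By \cite[Theorem 1.8]{BC}, it is also sufficient that $\varphi(w)=h(w)e^{i\lambda w}+h^*(w)e^{-i\lambda w}$ with $\lambda>0$ and $h\in\PPP(H^*)$, where $h^*(w)=\overline{h(\bar w)}$. Cardon \cite{C2} recently proved that such a representation exists exactly when the zero-free real intervals of $\varphi$ have bounded length. The next theorem completes the classification.

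\begin{theorem}\label{narrow}
Let $\varphi\in\LP$ and $\mu>0$. Let $\delta\ge0$ be the least number such that $\varphi(D)$ maps $\SR\mu$ into $\SR\delta$. Then
\[
\max\{\mu^2-\rho(\varphi),0\}\ \le\ \delta^2\ \le\ \max\{\mu^2-\tfrac13\rho(\varphi),0\}.
\]
In particular, $\delta<\mu$ if and only if $\rho(\varphi)>0$.
\end{theorem}

The lower bound is attained by $\cos\lambda w$. The constant $1/3$ cannot be replaced by any number larger than $1/2$ (Example \ref{cosine}). We do not determine its best value.

\begin{example}
Let $\varphi(w)=\prod_{j\ge1}(1-w^2/j^4)^{j^2}$, a function of order $3/2$. For $(j-1)^2\le|x|\le j^2$, one of the zeros $\pm j^2$ contributes at least $j^2/(2j-1)^2$ to the sum defining $\rho$. Hence $\rho(\varphi)\ge1/4$, and $\varphi(D)$ narrows every strip. Yet $\varphi$ has no Gaussian factor and its zeros have unbounded gaps, so neither of the earlier sufficient conditions applies.
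\end{example}

Theorem \ref{bounded} is proved in Section \ref{s2}, and Theorem \ref{main} in Section \ref{s3}. Section \ref{s4} treats differential operators. Section \ref{s5}, which is independent of the others, treats sectors.

\section{Real strip preservers in bounded degree}\label{s2}

Two classical results are used throughout. \emph{Hurwitz's theorem} states that a locally uniform limit of zero-free holomorphic functions on a domain in $\CC^n$ is zero-free or identically zero. The \emph{Grace--Walsh--Szeg\H{o} theorem} \cite[Theorem 3.4.1b]{RS} states that a symmetric multiaffine polynomial with a zero in $H^n$ has a zero on the diagonal of $H^n$.

\begin{lemma}\label{multi}
Suppose that a multiaffine polynomial is non-zero at all points of $\Hb^n$ having at most one non-real coordinate. Then it has no zeros in $\Hb^n$.
\end{lemma}

\begin{proof}
Otherwise take a zero in $\Hb^n$ with as few non-real coordinates as possible, and fix all coordinates except two non-real ones. This gives a multiaffine $G(x,y)$ with a zero in $H^2$ and none in $(\Hb\times\RR)\cup(\RR\times\Hb)$. Such a $G$ is not a product of a function of $x$ and a function of $y$. Its zero set is therefore the graph of a M\"obius map $\phi$. The connected open set $\phi(H)$ meets $H$ and misses $\RR$, so it lies in $H$. Then $\phi(x)\in\Hb$ for all but at most one real $x$, a contradiction.
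\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
For $a\in\CC^n$ and $s\ge0$ put
\[
P_{a,s}(z)=(z+a_n)^{n-2r}\prod_{j=1}^r\big((z+a_{2j-1})(z+a_{2j})+s\big).
\]
We have $(z+c+h)(z+c-h)+s=(z+c)^2+s-h^2$. So as $a$ runs through $\RR^n$, the polynomial $P_{a,s}$ runs through exactly the monic members of $\SR{\sqrt s}$ of degree $n$. By the Grace--Walsh--Szeg\H{o} theorem, applied to each pair $a_{2j-1},a_{2j}$, condition (ii) is equivalent to
\begin{equation}\label{polar}
T[P_{a,\mu^2}](z)\ne0\quad\text{for all }z\in H_\delta,\ a\in U^n.
\end{equation}

Clearly (i) is sufficient. If \eqref{polar} holds, then $T[P_{a,\mu^2}]\in\SR\delta$ for real $a$ by Hurwitz's theorem. A polynomial $p$ of degree less than $n$ is the limit of $(1+\varepsilon z)^{n-\deg p}p$. Hence (ii) is sufficient.

Conversely, let $T$ have the mapping property. We first separate the degenerate case, as in \cite{BB1,BC}. Let $\mathcal O$ be the set of real polynomials of degree $n$ or $n-1$ with all zeros in $|\Im z|<\mu$. It is open in $\RR_n[z]$, because a single large zero of a real polynomial must be real. If $T[p]=0$ for some $p\in\mathcal O$, then $T[g]=\varepsilon^{-1}T[p+\varepsilon g]\in\SR\delta$ for every $g$ and small $\varepsilon$. Evaluation at a point of $H_\delta$ then embeds the range of $T$ in $\CC$, and (i) holds.

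Otherwise $F=T[P_{a,s}](z)$ and all the derivatives $\partial F/\partial a_j$ are non-zero for $z\in H_\delta$, $0\le s<\mu^2$ and $a\in\RR^n$, since $P_{a,s}$ and $\partial P_{a,s}/\partial a_j$ lie in $\mathcal O$. The root of $F$ in the variable $a_j$ is thus a continuous non-real function of the other parameters. These range over a connected set, so the root stays in one of $H$, $H^*$. That half-plane does not depend on $j$, because $F$ is symmetric in $a$ when $s=0$. Let $U$ be the opposite half-plane. Lemma \ref{multi} gives $F\ne0$ for $a\in U^n$.

Now let $s\to\mu^2$. The limit is not identically zero, since $T\ne0$ and the $P_{a,\mu^2}$ span $\RR_n[z]$. So \eqref{polar} follows from Hurwitz's theorem.
\end{proof}

\section{Real strip preservers in unbounded degree}\label{s3}

Fix $\mu>0$ and write
\[
q_v(z)=(z+v)^2+\mu^2,\qquad Q_v=q_v(-D)=(v-D)^2+\mu^2,\qquad D=d/dw .
\]
To pass from Theorem \ref{bounded} to Theorem \ref{main} we must make the variables $v_j$ equal. The dependence on $v_j$ is quadratic, so the Grace--Walsh--Szeg\H{o} theorem does not apply. We use the following substitute.

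\begin{theorem}\label{coincidence}
Let $0\ne f\in\PPP(H)$. If $Q_v^kf(w)\ne0$ for all $(v,w)\in H^2$ and $1\le k\le n$, then $Q_{v_1}\cdots Q_{v_n}f(w)\ne0$ on $H^{n+1}$.
\end{theorem}

\subsection{A local obstruction}
We need two standard facts. First, the non-zero homogeneous part of lowest degree of a stable polynomial is stable, by scaling and Hurwitz's theorem. Second, if $R+iJ$ is stable with $R$ and $J$ real, then $J$ is stable or zero. Indeed, $R+yJ$ is then stable with $y$ as an additional variable \cite[Lemma 2.1]{BC}, and we may let $y\to\infty$.

\begin{lemma}\label{local}
Let $a_1\ne a_2$ be real, and let $\Lambda$ be a linear functional on $\CC_5[z]$. Assume that $\Lambda(q_{x_1}q_{x_2}(1-uz))$ is a stable polynomial in $x_1,x_2,u$. Assume also that $\Lambda(q_{a_j})\ne0$ and $\Lambda(zq_{a_j})/\Lambda(q_{a_j})\in H$ for $j=1,2$. Then $\Lambda(q_{a_1}q_{a_2})\ne0$.
\end{lemma}

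\begin{proof}
Put $y_j=z+a_j$ and $p_j=q_{a_j}=y_j^2+\mu^2$, and suppose that $\Lambda(p_1p_2)=0$. Let
\[
\alpha_1=\Lambda(y_1p_2),\quad\alpha_2=\Lambda(y_2p_1),\quad\beta_1=\Lambda(p_2),\quad\beta_2=\Lambda(p_1),
\]
so that $\alpha_j/\beta_j\in H$. The polynomial
\[
P=\Lambda\big((p_1+2x_1y_1+x_1^2)(p_2+2x_2y_2+x_2^2)(1-uz)\big)
\]
is a real translate of the given one. It is stable and has no constant term. Its linear part $2\alpha_1x_1+2\alpha_2x_2-\Lambda(zp_1p_2)u$ is therefore stable, so the non-zero coefficients of this part have a common argument. After multiplying $\Lambda$ by a constant, the linear part is real and $\alpha_j>0$. Then $\lambda_j:=-\Im\beta_j>0$.

The quadratic part of $P$ is
\[
\beta_1x_1^2+\beta_2x_2^2+4\Lambda(y_1y_2)x_1x_2-2u\big(\Lambda(zy_1p_2)x_1+\Lambda(zy_2p_1)x_2\big).
\]
With $h=a_1-a_2$ we have the identities
\begin{align*}
zy_1p_2&=p_1p_2-\mu^2p_2-a_1y_1p_2,\\
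zy_2p_1&=p_1p_2-\mu^2p_1-a_2y_2p_1,\\
(h^2+4\mu^2)y_1y_2&=\mu^2(p_1+p_2)+h^{-1}(h^2+2\mu^2)(y_2p_1-y_1p_2).
\end{align*}
Write $P=R+iJ$ with $R,J$ real. By these identities the lowest homogeneous part of $-J$ is
\[
B=B_0+2\mu^2u(\lambda_1x_1+\lambda_2x_2),\qquad
B_0=\lambda_1x_1^2+\lambda_2x_2^2+\kappa(\lambda_1+\lambda_2)x_1x_2,
\]
where $\kappa=4\mu^2/(h^2+4\mu^2)<1$. Hence $B$ is stable.

Take $x_1=\lambda_2+i\eta$ and $x_2=-\lambda_1+i\eta$ with $\eta>0$. Then $B$ vanishes at
\[
u=\frac{iB_0}{2\mu^2\eta(\lambda_1+\lambda_2)} .
\]
As $\eta\to0$ we have $B_0\to(1-\kappa)\lambda_1\lambda_2(\lambda_1+\lambda_2)>0$. So $u\in H$ for small $\eta$, a contradiction.
\end{proof}

\subsection{The coincidence theorem}
Write $m_f=-f'/f$. The following properties pass from stable polynomials to their limits. The class $\PPP(H)$ is closed under products and differentiation. A non-zero member $f$ has no zeros in $H$, and satisfies $\Im m_f\ge0$ and $|f^*|\le|f|$ there.

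\begin{proof}[Proof of Theorem \ref{coincidence}]
We use induction on $n$, the case $n=1$ being trivial. Let $\mathcal K$ be the set of functions satisfying the hypotheses.

\emph{Step 1: regularization.} Let $f\in\mathcal K$, $k\le n$ and $G=Q_v^kf$. Then
\[
Q_v^k\big((w+c)f\big)=(w+c-\partial_v)G .
\]
For $c\in\Hb$ this has no zeros in $H^2$, because $\Im(\partial_vG/G)\le0$ there; compare \cite{LS}. By Hurwitz's theorem, $\mathcal K$ is closed under multiplication by non-zero members of $\PPP(H)$. The limits in this step cannot vanish identically, as one sees from their leading coefficients in the $v$-variables.

Let $\psi(w)=\prod_{j\ge1}(1-w^2/j^{4/3})\in\LP$. For real $x$ and $y\ge1$, at least $y\sqrt{|x|+y}-1$ zeros of $\psi$ lie within distance $y$ of $x$. Each contributes at least $1/(2y)$ to $\Im m_\psi(x+iy)$, so
\[
\Im m_\psi(x+iy)\ge\tfrac12\big(\sqrt{|x|+y}-1\big).
\]
The functions $f(w+i\varepsilon)\psi(\varepsilon w+i)/\psi(i)$, $0<\varepsilon<1$, converge to $f$ as $\varepsilon\to0$. By Hurwitz's theorem it is enough to prove the conclusion for them. We may thus assume, with $m=m_f$, that
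\[
f(w-i\varepsilon)\in\mathcal K\qquad\text{and}\qquad \Im m(w)\to\infty\ \text{ as }w\to\infty\text{ in }\Hb .
\]
Put $\Phi_k(v,w)=Q_{v_1}\cdots Q_{v_k}f(w)$. The hypothesis and the induction hypothesis, applied to $f(w-i\varepsilon)$, give
\begin{equation}\label{known}
\begin{aligned}
\Phi_k&\ne0\ \text{ on }H^k\times\Hb\quad(0\le k<n),\\
\Phi_n(v,\dots,v,w)&\ne0\ \text{ for }(v,w)\in H\times\Hb .
\end{aligned}
\end{equation}

\emph{Step 2: behaviour at infinity.} Since $\Im m\ge0$ on $\Im w>-\varepsilon$, the derivative estimates for non-negative harmonic functions give $|m^{(j)}|\le C_j\Im m$ on $\Hb$ for $j\ge1$. The quotient $f^{-1}\prod_{j=1}^N(\zeta_j-D)f$ is a sum over the set partitions of $\{1,\dots,N\}$. A block $\{j\}$ contributes the factor $\zeta_j+m$, and a block of size $b\ge2$ contributes the factor $(-1)^{b-1}m^{(b-1)}$. If $\Im\zeta_j\ge-\mu$, then $|\zeta_j+m|\ge\Im m-\mu$. Therefore
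\begin{equation}\label{asym}
\prod_{j=1}^N(\zeta_j-D)f=(1+o(1))\,f\prod_{j=1}^N(\zeta_j+m)\qquad(w\to\infty\text{ in }\Hb),
\end{equation}
uniformly for $\Im\zeta_j\ge-\mu$. This applies to $\Phi_k$ for $v\in\Hb^k$, since $Q_v=(v+i\mu-D)(v-i\mu-D)$.

\smallskip
\noindent\textbf{Claim.} \emph{If $v\in H^k$ and $F=\Phi_k(v,\cdot)$ has no zeros in $\Hb$, then $\Im m_F\ge0$ on $\RR$.}
\smallskip

Indeed, $F^*$ is a linear combination of the functions $(f^{(j)})^*$, $j\le2k$. By \eqref{asym},
\[
|(f^{(j)})^*|\le|f^{(j)}|=O(|f||m|^{2k})\quad\text{and}\quad|F|\sim|f||m|^{2k}
\]
as $w\to\infty$ in $\Hb$. So $F^*/F$ is bounded on $\Hb$, and it has modulus one on $\RR$. By the Phragm\'en--Lindel\"of principle, $|F(x-iy)|\le|F(x+iy)|$ for $y>0$. Differentiating at $y=0$ proves the claim.

\emph{Step 3: an extremal zero.} Suppose that the conclusion fails. Then for some $t_0>0$ the set
\[
Z=\{(v,w):\Phi_n(v,w)=0,\ \Im v_j\ge t_0\text{ for all }j,\ w\in\Hb\}
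\]
is non-empty. On $Z$ the coordinate $w$ is bounded, by \eqref{asym}. If $v$ were unbounded, we could take a sequence in $Z$ along which some of the $v_j$ tend to infinity and all other coordinates converge. Dividing by the squares of the former would give, in the limit, a zero of some $\Phi_k$ with $k<n$, contrary to \eqref{known}. Hence $Z$ is compact. Let $t$ be the maximum of $\min_j\Im v_j$ on $Z$, attained at $(v^0,w_0)$. Then
\begin{equation}\label{above}
\Phi_n\ne0\quad\text{on }H_t^n\times\Hb .
\end{equation}

The function $\Phi_n(v^0,\cdot)$ is not identically zero, by \eqref{asym}. By \eqref{above} and Hurwitz's theorem it has no zeros in $H$, so $w_0$ is real. Similarly, fix all variables except $v_j$ at their values in $(v^0,w_0)$. The resulting quadratic in $v_j$ has non-zero leading coefficient by \eqref{known}, and so has no zeros in $H_t$. Thus $v_j^0=a_j+it$ with $a_j$ real, for every $j$. By \eqref{known} the $a_j$ are not all equal, say $a_1\ne a_2$.

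Define
\[
\Lambda(p)=\big[p(it-D)\,Q_{v^0_3}\cdots Q_{v^0_n}f\big](w_0).
\]
Since $q_x(it-D)=Q_{x+it}$, we have $\Lambda(q_{a_1}q_{a_2})=0$. By \eqref{known} and the Claim with $k=n-1$, we have $\Lambda(q_{a_j})\ne0$ and $\Im(\Lambda(zq_{a_j})/\Lambda(q_{a_j}))\ge t>0$ for $j=1,2$.

Next let $v\in H_t^n$, $u\in H$ and $F=\Phi_n(v,\cdot)$. By \eqref{above} and the Claim,
\[
\big[(1-u(it-D))F\big](w_0)=-uF(w_0)\big(-1/u+it+m_F(w_0)\big)\ne0 .
\]
Let $v_j\to v_j^0$ for $j\ge3$. As $\Lambda(1)\ne0$ by \eqref{known}, Hurwitz's theorem shows that $\Lambda(q_{x_1}q_{x_2}(1-uz))$ is stable. This contradicts Lemma \ref{local}.
\end{proof}

\subsection{The classification}
We use the following result \cite[Theorem 12]{BB1}. A formal series $\sum_lP_l(z)w^l$ with polynomial coefficients belongs to $\PPP(H^2)$ if and only if $\sum_{l\le N}\frac{N!}{(N-l)!}P_l(z)w^l$ is stable or zero for every $N$.

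\begin{proof}[Proof of Theorem \ref{main}]
Condition (i) is plainly sufficient. Suppose that $T$ has the mapping property and (i) fails. By Theorem \ref{bounded}, there is one $U$ such that \eqref{polar} holds for infinitely many even $n$. By Hurwitz's theorem, taking the coefficient of a variable $a_j$ preserves the property of being zero or non-vanishing. In this way a quadratic factor of $P_{a,\mu^2}$ can be replaced by a linear factor or by $1$. Identifying variables then gives (ii).

For the remaining implications we may take $U=H$, after replacing $T$ by $p(z)\mapsto T[p(-z)]$ if necessary.

Assume (ii). Since $1-zw=-w(z-1/w)$, each polynomial $T[q_v^k(1-zw)^N]$ is zero or has no zeros in $H_\delta\times H^2$. For $k=0$ the result just quoted, after a translation of $z$, gives $\overline G_T\in\PPP(H_\delta\times H)$. In particular $T[q_v^ke^{-zw}]=Q_v^k\overline G_T$ is entire. By dominated convergence it is the locally uniform limit of $T[q_v^k(1-zw/N)^N]$. Its leading coefficient in $v$ is $\overline G_T\not\equiv0$, so Hurwitz's theorem gives (ii$'$).

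Finally assume (ii$'$). By Hurwitz's theorem $\overline G_T$ has no zeros in $H_\delta\times H$. So Theorem \ref{coincidence} applies to $f=\overline G_T(z,\cdot)$ for every $z\in H_\delta$, and $T[q_{v_1}\cdots q_{v_n}e^{-zw}]$ has no zeros in $H_\delta\times H^{n+1}$. Let $w\to0$. For large $n$ the limit $T[q_{v_1}\cdots q_{v_n}]$ is not identically zero, so it has no zeros in $H_\delta\times H^n$. Theorem \ref{bounded} now gives the mapping property.
\end{proof}

\section{Differential operators which narrow a strip}\label{s4}

\begin{corollary}\label{diff}
Let $\varphi\in\LP$, $\mu>0$ and $\delta\ge0$. Then $\varphi(D)$ maps $\SR\mu$ into $\SR\delta$ if and only if $Q_v^k\varphi(w)\ne0$ for all $k\ge1$, $v\in H_\delta$ and $w\in H$.
\end{corollary}

\begin{proof}
The operator $T=\varphi(D)$ has infinite rank. For large $l$, $T[(z+u)^l]$ is a non-constant polynomial in $z+u$, which rules out $U=H^*$ in Theorem \ref{main}. We have $\overline G_T=\varphi(-w)e^{-zw}\in\PPP(H^2)$ and $Q_v^k\overline G_T=e^{-zw}Q_{v+z}^k[\varphi(-w)]$. The reflection $(v,w)\mapsto(-\bar v,-\bar w)$, followed by complex conjugation, turns (ii$'$) into the stated condition.
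\end{proof}

\begin{example}\label{cosine}
Let $\varphi(w)=\cos\lambda w+\varepsilon$, where $\mu<\lambda<\sqrt2\mu$ and $0<\varepsilon<1$, and take $\delta=0$. Then $2Q_v^k\varphi=\Phi_++\Phi_-$, where
\[
\Phi_\pm=q_v(\pm i\lambda)^ke^{\mp i\lambda w}+\varepsilon q_v(0)^k .
\]
For $v\in\Hb$ we have $|q_v(-i\lambda)/q_v(i\lambda)|\le1$ and $|q_v(0)/q_v(i\lambda)|\le M$ for some constant $M$. If $\varepsilon M^k<1$, then $\Phi_-/\Phi_+$ is bounded on $\Hb^2$, non-constant, and unimodular on $\RR^2$. Its modulus is therefore less than one on $H^2$, and $Q_v^k\varphi\ne0$ there. So for small $\varepsilon$, the operator $\varphi(D)$ passes any prescribed finite number of the tests in (ii$'$).

However, $Q_0^k\varphi=(\mu^2-\lambda^2)^k\cos\lambda w+\varepsilon\mu^{2k}$ has zeros in $H$ for large $k$. By Hurwitz's theorem and Corollary \ref{diff}, $\varphi(D)$ does not map $\SR\mu$ into $\SR0$. Here $\rho(\varphi)\to\lambda^2$ as $\varepsilon\to0$, and $\mu^2$ may be arbitrarily close to $\lambda^2/2$. Thus no constant larger than $1/2$ can replace $1/3$ in Theorem \ref{narrow}.
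\end{example}

For $s>0$ let $\LL_s=\{g\in\LP:\rho(g)\ge s\}$ and $Q_{v,s}=(v-D)^2+s$. With $m=m_g$,
\[
Q_{v,s}\,g=\big((v+m)^2-m'+s\big)g .
\]

\begin{lemma}\label{one}
Let $g\in\LP$, $s>0$ and $\delta\ge0$. Then $Q_{v,s}\,g(w)\ne0$ for all $v\in H_\delta$, $w\in H$ if and only if $\rho(g)\ge s-\delta^2$.
\end{lemma}

\begin{proof}
For $w\in H$, the largest imaginary part of a root $v$ is the subharmonic function
\[
\sigma(w)=|\Im\sqrt{m'(w)-s}|-\Im m(w).
\]
For $\zeta\in H$, the operator $\zeta-D$ preserves $\PPP(H)\setminus\{0\}$. Factoring $Q_{v,s}$ therefore shows that $\sigma\le\sqrt s$. At a real point $x$ with $g(x)\ne0$, the boundary value of $\sigma$ is $\max\{s-m'(x),0\}^{1/2}$. A subharmonic function that is bounded above obeys the maximum principle even if countably many boundary points are ignored \cite[Section 3.6]{Ra}. So $\sigma\le\delta$ on $H$ if and only if all these boundary values are at most $\delta$.
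\end{proof}

\begin{lemma}\label{third}
Let $g\in\LL_s$ and $a\in\RR$. Then
\begin{enumerate}
\item[(a)] $(a-D)g\in\LL_s$;
\item[(b)] $g(w)/(w-x_0)\in\LL_{s/3}$ for every zero $x_0$ of $g$;
\item[(c)] $Q_{a,s}\,g\in\LL_{s/3}\cup\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=a+m$ and $g_1=(a-D)g=Xg\in\LP$, and let
\[
h=\frac{Q_{a,s}\,g}{g_1}=X-\frac{m'-s}{X}.
\]
Let $Y^2=m'-s$. On $H$ we have $X\pm Y\in\Hb$ by Lemma \ref{one}, and $2/h=1/(X+Y)+1/(X-Y)$ wherever $h\ne0$. Thus $h$ is a real meromorphic function with $\Im h\ge0$ on $H$.

(a) It follows that $h'=m'-m''/X+m'(m'-s)/X^2\ge0$ on $\RR$. Since $a$ is arbitrary, this quadratic in $1/X$ has non-positive discriminant. That is,
\begin{equation}\label{bern}
m'-\frac{(m'')^2}{4(m')^2}\ge s
\end{equation}
on $\RR$, away from the zeros of $g$. Now $m_{g_1}'=m'-m''/X+(m')^2/X^2$ is at least the left side of \eqref{bern}.

(b) Put $\tau=(x-x_0)^{-2}$ and $R=m'-\tau$. We must show that $R\ge s/3$. If the zeros of $g$ are bounded above or below, then $m'$ tends to $2\gamma$ in that direction, where $e^{-\gamma w^2}$ is the Gaussian factor of $g$. In that case $R\ge2\gamma\ge s$.

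Otherwise it suffices to consider the minimum of $R$ between two consecutive zeros of $g/(w-x_0)$. It occurs at a point $x$ with $R'(x)=0$. If $x\ne x_0$, then $(m'')^2=4\tau^3$ and $\tau\le m'$ at $x$, so \eqref{bern} gives
\[
s\le\frac{(m')^3-\tau^3}{(m')^2}\le3(m'-\tau)=3R .
\]
If $x=x_0$, the same bound holds, because the left side of \eqref{bern} has the limit $3R(x_0)$ at $x_0$.

(c) Let $\chi=Q_{a,s}\,g=hg_1$. If $h$ is constant, use (a). Otherwise we apply Krein's product representation \cite[Chapter VII, Theorem 1]{L}. The zeros and poles of a real meromorphic function mapping $H$ into $H$ are real, simple and interlacing, and the function is a constant times the product of the corresponding linear factors, taken in zero--pole pairs. Hence
\[
m_\chi'(w)=m_{g_1}'(w)+\sum_{h(\xi)=0}\frac1{(w-\xi)^2}-\sum_{h(\xi)=\infty}\frac1{(w-\xi)^2}.
\]
The poles of $h$ are zeros of $g_1$. So both sums converge and the negative terms cancel against terms of $m_{g_1}'$. Integrating twice shows that $\chi\in\LP$.

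Let $x$ be real with $g_1(x)\chi(x)\ne0$. On each side of $x$, the terms of the two sums alternate in sign and decrease in size. By interlacing, at most one side begins with a pole. Therefore either $m'_\chi(x)\ge m'_{g_1}(x)$, or $m'_\chi(x)\ge m'_{g_1}(x)-(x-x_0)^{-2}$ for a zero $x_0$ of $g_1$. Now apply (a), and then (b) to $g_1$.
\end{proof}

Given a list $S=(s_1,\dots,s_k)$, call $g$ \emph{$S$-stable} if $Q_{v_1,s_1}\cdots Q_{v_k,s_k}\,g(w)\ne0$ on $H^{k+1}$. By Lemma \ref{one}, a function $g\in\LP$ is $(s)$-stable exactly when $g\in\LL_s$.

\begin{lemma}\label{slide}
Let $g\in\LL_t$. If $g$ and all the functions $Q_{a,t}\,g$, $a\in\RR$, are $S$-stable, then $g$ is $(S,t)$-stable.
\end{lemma}

\begin{proof}
For $(v,w)\in H^{k+1}$, consider $Q_{u,t}Q_{v_1,s_1}\cdots Q_{v_k,s_k}\,g(w)$ as a quadratic in $u$. It has non-zero leading coefficient and no real roots. So the number of its roots in $H$ does not depend on $(v,w)$. Divide by $\prod v_j^2$ and let all $v_j\to i\infty$. The limit $Q_{u,t}\,g(w)$ has no roots in $H$ by Lemma \ref{one}. It has no real roots either, since $Q_{a,t}\,g$ is non-zero and hence lies in $\LP$ by Lemma \ref{third}(c). The number in question is therefore zero.
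\end{proof}

\begin{proof}[Proof of Theorem \ref{narrow}]
The lower bound follows from Lemma \ref{one} and the case $k=1$ of Corollary \ref{diff}.

For the upper bound we first show that
\begin{equation}\label{inv}
Q_{b,s}\,\LL_{3s}\subseteq\LL_{3s}\qquad(b\in\RR,\ s>0).
\end{equation}
The non-zero real solutions of $Q_{a,t}\,g=0$ are the functions $ce^{aw}\cos(\sqrt t\,w+\theta)$, and they have $\rho=t$. So if $g\in\LL_{3s}$, then $Q_{b,s}\,g$ is non-zero, and it lies in $\LP$ by Lemma \ref{third}(c).

If $Q_{a,3s}\,g=0$ for some real $a$, then $Q_{b,s}\,g$ solves the same equation and so lies in $\LL_{3s}$. Otherwise every $Q_{a,3s}\,g$ lies in $\LL_s$ by Lemma \ref{third}(c), and $g$ is $(s,3s)$-stable by Lemma \ref{slide}. By Hurwitz's theorem $Q_{b,s}\,g$ is then $(3s)$-stable. This proves \eqref{inv}.

By \eqref{inv}, Lemma \ref{slide} and induction, every member of $\LL_{3s}$ is $(s,\dots,s)$-stable, for lists of any length. Take $s=\min\{\rho(\varphi)/3,\mu^2\}$. The Grace--Walsh--Szeg\H{o} theorem gives
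\[
\prod_{j=1}^k\big((a_j-D)(b_j-D)+s\big)\varphi(w)\ne0\qquad(a_j,b_j,w\in H),
\]
and this is also true when $s=0$. Put $\delta_1=\sqrt{\mu^2-s}$, and take $a_j=v+i\delta_1$ and $b_j=v-i\delta_1$ with $v\in H_{\delta_1}$. Each factor becomes $(v-D)^2+\mu^2$, so Corollary \ref{diff} yields $\delta\le\delta_1$.
\end{proof}

\section{Sector preservers}\label{s5}

The next lemma is a two-point version of the Grace--Walsh--Szeg\H{o} theorem. Other Walsh-type theorems are due to Sendov and Sendov \cite{SS}, and reductions to few distinct zeros in a half-plane are due to Debus, Riener and Schabert \cite{DRS}. Merging two coordinates at a time is a familiar device in this subject.

\begin{lemma}\label{two}
Let $K$ be a sector, let $0\le d<n$, and let $L$ be a linear functional on $\CC_n[z]$ with $L(z^j)=0$ for $j<d$. Assume that $L(p)\ne0$ whenever $d\le\deg p<n$ and all zeros of $p$ lie in $K$. If $L$ annihilates a polynomial of degree $n$ with all zeros in $K$, then it annihilates $(z-u)^j(z-v)^{n-j}$ for some $j$ and some $u,v\in K$.
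\end{lemma}

\begin{proof}
We may take $K=\{|\arg z|\le\theta\}$ with $\theta<\pi/2$. Let $F(z_1,\dots,z_n)=L(\prod_j(z-z_j))$, and let $Z$ be the zero set of $F$ in $K^n$. By hypothesis, no derivative $\partial F/\partial z_j$ vanishes on $K^n$.

We claim that $Z$ is compact. If not, take a sequence in $Z$ along which $k<n$ coordinates converge and the others tend to infinity. After scaling, the corresponding polynomials are $sg$, where $s$ is monic of degree $k$ and converges, and $g=\sum g_jz^j\to1$. If $k\ge d$, the limit of $s$ contradicts the hypothesis.

So let $k<d$. The zeros of $g$ lie in a half-plane $\Re z\ge R$ with $R\to\infty$. By the Gauss--Lucas theorem, so do the zeros of its derivatives. Hence $g_j\ne0$ and $|g_{j+1}|\le n|g_j|/R$ for $j\le n-k$. Then
\[
0=L(sg)=g_{d-k}\big(L(z^d)+O(1/R)\big),
\]
which is impossible since $L(z^d)\ne0$. This proves the claim.

There is thus a largest $t\ge0$ such that $Z$ meets $(K+t)^n$. Replace $K$ by $K+t$, and $Z$ accordingly. Now $F$ has no zeros in $(K^\circ)^n$. In fact \emph{no point of $Z$ has a coordinate in $K^\circ$}. Otherwise we could move the other coordinates slightly into $K^\circ$ and solve $F=0$ for that one.

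Suppose that a point of $Z$ has two coordinates $u\ne v$, neither equal to the vertex. Let $\sigma$ and $\tau$ be the unit tangents to $\partial K$ at $u$ and $v$, oriented with $K$ on the left. With the other coordinates fixed, write
\[
G(\xi,\eta)=F(u+\sigma\xi,v+\tau\eta,\dots)=\alpha\xi+\beta\eta+\gamma\xi\eta,\qquad\alpha\beta\ne0 .
\]
For small $\xi\in\Hb$, the root $\eta=-\alpha\xi/(\beta+\gamma\xi)$ cannot lie in $H$. This forces $\alpha/\beta>0$, and we rescale $L$ so that $\alpha,\beta>0$. For real $\xi$ we then have $\Im\eta=\alpha\xi^2\Im\gamma/|\beta+\gamma\xi|^2$, so $\Im\gamma\le0$.

On the other hand, the symmetry of $F$ gives
\[
\gamma=-\frac{\alpha\tau}{u-v}-\frac{\beta\sigma}{v-u}.
\]
By convexity, $(u-v)/\tau$ and $(v-u)/\sigma$ lie in $\Hb$. Hence $\Im\gamma\ge0$, with equality only if $u$ and $v$ lie on the same boundary ray. We conclude that they do, that $\gamma$ is real, and that $v=u+\sigma h$ with $h$ real. The real function $G(\xi,\xi-h)$ equals $-\beta h$ at $\xi=0$ and $\alpha h$ at $\xi=h$. So we stay in $Z$ on replacing both $u$ and $v$ by a suitable point strictly between them.

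Now fix a point of $Z$. Its non-vertex coordinates, if there are any, lie in a compact segment $I$ of one open boundary ray. Let them vary in $I$, keeping the vertex coordinates fixed. Choose a resulting point of $Z$ for which they span the shortest segment and, subject to this, as few as possible lie at its ends. By the last paragraph this segment is a single point. So there are at most two distinct coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sector}]
Put $V=\bigcup K_i^\circ$, and suppose that $T$ has the mapping property. If $T[p]=0$ for some $p$ of degree $n$ with zeros in $V$, then perturbing $p$ shows that the range of $T$ lies in $\PP(\Omega)\cup\{0\}$. Evaluation at a point of $\Omega$ is then injective on the range, and (i) holds. Otherwise $T[\prod_{j=1}^n(z-z_j)]$ has no zeros in $\Omega\times V^n$. Let some of the $z_j$ tend to infinity in $V$, apply Hurwitz's theorem on each component, and identify variables. This gives (ii).

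Conversely, (i) is clearly sufficient. Assume (ii) and $T\ne0$, and let $d$ be least with $T[z^d]\ne0$. A polynomial in (ii) vanishes identically only if $\sum(j_i+k_i)<d$, as one sees by making all $u_i,v_i$ equal. Fix $\zeta\in\Omega$ and put $L(p)=T[p](\zeta)$. By (ii), $L(z^d)\ne0$.

Suppose that $L(p)=0$ for some $p$ of degree at least $d$ with zeros in $V$, and choose $p$ of least degree. Then $\deg p>d$. Write $p=p_1\cdots p_r$, where the zeros of $p_i$ lie in a translate $K_i'\subset K_i^\circ$ of $K_i$. If $p_1$ is not constant, apply Lemma \ref{two} to $K_1'$ and the functional $g\mapsto L(gp/p_1)$, with $n$ and $d$ replaced by $\deg p_1$ and $\max\{d-\deg(p/p_1),0\}$. Its hypotheses hold by the minimality of $\deg p$. So $p_1$ may be replaced by a polynomial of the same degree with at most two distinct zeros, which lie in $K_1^\circ$. Doing the same for $p_2,\dots,p_r$ contradicts (ii).

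Thus $T[p]\in\PP(\Omega)\cup\{0\}$ whenever the zeros of $p$ lie in $V$. Hurwitz's theorem extends this to the closed sectors. The statement for $\CC[z]$ follows by letting $n\to\infty$.
\end{proof}

\section{Closing remarks}

The following questions are not settled here.
\begin{enumerate}
\item The best constant in the upper bound of Theorem \ref{narrow} lies in $[1/3,1/2]$. Is it $1/2$?
\item The polynomial in Theorem \ref{bounded} has $\lceil n/2\rceil$ auxiliary variables. Our reduction to two uses the extra factor $1-uz$ in Lemma \ref{local}, which is unavailable when the degree is fixed. Is there a criterion in degree $n$ whose number of variables does not depend on $n$?
\item Theorem \ref{sector} concerns complex polynomials. What is its analogue for real polynomials with zeros in a sector symmetric about the real axis?
\end{enumerate}

\end{document}
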